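\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xvec}{\mathbf{x}}
\newcommand{\elem}{\mathrm{e}}
\newcommand{\chrom}{\mathrm{X}}
\newcommand{\LLT}{\mathrm{G}}
\newcommand{\fac}[1]{\langle #1\rangle}
\DeclareMathOperator{\asc}{asc}

\title[Hooks and colorings of paths and cycles]{Hooks, elementary symmetric functions and colorings of paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandersson and Panova that expresses the $\elem$-coefficients of paths, cycles and complete graphs as sums over orientations, both for chromatic quasisymmetric functions and for unicellular LLT polynomials.

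The chromatic formulas for the path and the cycle, due independently to Ellzey, come from one bijection, which cuts a coloring greedily into hook-shaped blocks. The proof uses no generating functions, determinants or signs. The LLT formula for the complete graph follows by comparing monomial coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Sta95}, Stanley showed that the chromatic symmetric functions of paths and cycles are positive in the elementary basis. The formula for paths goes back to Carlitz, Scoville and Vaughan \cite{CSV76}. Recording the ascents of a proper coloring by a parameter $q$ gives the \emph{chromatic quasisymmetric function} $\chrom_\Gamma(\xvec;q)$ of Shareshian and Wachs \cite{SW16}. For unit interval graphs, the same sum over all colorings is a unicellular \emph{LLT polynomial} $\LLT_\Gamma(\xvec;q)$, see \cite{LLT97}.

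Alexandersson and Panova \cite{AP18} studied both families on digraphs that may contain cycles. The result with which their abstract concludes is a combinatorial rule for the $\elem$-coefficients of the path and the cycle. In the chromatic case, found independently by Ellzey \cite{Ell17}, it reads
\[
 \chrom_\Gamma(\xvec;q)=\sum_{\theta\in AO(\Gamma)}q^{\asc(\theta)}\elem_{\mu(\theta)}(\xvec),
\]
where $\mu(\theta)$ lists the cyclic distances between consecutive sinks of the acyclic orientation $\theta$. We prove the full statement of \cite[Sections 5.2 and 5.3]{AP18}, including complete graphs and the LLT counterpart, as Theorems~\ref{thm:chromatic} and~\ref{thm:llt}.

\medskip

Several proofs are known. The generating function for paths follows from a chain of three bijections due to Shareshian and Wachs, combined with $P$-partition reciprocity \cite{SW10}. Tom \cite{Tom25} obtains the expansion for paths by cancelling terms in a signed formula. For cycles, Ellzey \cite[Theorem 6.1]{Ell17} evaluates the determinant of a transfer matrix, following Stanley. Alexandersson and Panova verify both generating functions by induction on the number of variables. In \cite{Ell17} and \cite{AP18}, the sums over orientations are then matched against these generating functions.

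Much more general positivity theorems are now available, with considerably longer proofs. On the chromatic side they cover unit interval graphs \cite{Hik24,Ope26} and, at $q=1$, proper circular arc graphs \cite{Vai26}. These results do not include the directed cycle with its parameter $q$. On the LLT side, an expansion in terms of highest reachable vertices holds for all vertical strips \cite{AS22}, including the circular ones \cite{AD26}.

\medskip

Our argument is self-contained and has the following parts.
\begin{itemize}
\item A set of $k$ colors can be arranged as a \emph{hook} in $k$ ways. Whatever color comes next, exactly $k-1$ of these hooks can be followed by it but not extended by it, and they contribute $1,2,\dotsc,k-1$ ascents (Lemma~\ref{lem:stop}). These are also the possible numbers of ascending edges between consecutive sinks at distance $k$.
\item Cutting a coloring greedily into hooks therefore proves the formula for the path. Doing the same between occurrences of the largest color proves it for the cycle. Both proofs are bijective, and the generating functions become a corollary.
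\item For the LLT polynomial of the complete graph, expanding one finite product replaces the $q$-difference equation, the Cauchy identity and the RSK correspondence used in \cite{AP18}.
\end{itemize}

\begin{remark}\label{rem:credit}
The closest earlier work is that of Dollhopf, Goulden and Greene \cite{DGG06}, who give cancellation-free encodings of words with forbidden adjacent pairs. Their setting includes the path at $q=1$. We have not compared their encoding with ours in detail, and we claim no priority for that case.

Our codes are the analogue, for sets, of the marked sequences in \cite{Ste92,SW10}. Factoring words into hooks is an idea of Gessel \cite{Ges91}, whose hooks are different from ours. Cutting the cycle at its largest color is the first step of the induction in \cite{AP18}. The short LLT argument for paths and cycles is also from \cite{AP18}, and is included for completeness.
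\end{remark}

\section{The setup: colorings, orientations and sectors}

Write $[n]=\{1,\dotsc,n\}$ and $[n]_q=1+q+\dotsb+q^{n-1}$. For a finite set $S$ of positive integers, put $\xvec^S=\prod_{i\in S}x_i$, so that $\elem_k=\sum_{|S|=k}\xvec^S$.

We consider four digraphs on $[n]$. The path $P_n$ has the edges $v\to v+1$ for $v<n$. The cycle $C_n$, for $n\geq2$, has the additional edge $n\to1$. The graph $K_n$ has the edges $u\to v$ for $u<v$, and $B_n$ has them for all $u\neq v$. Opposite edges count as different edges.

A \emph{coloring} $F$ assigns a positive integer to each vertex, and it is \emph{proper} if no edge is monochromatic. Let $\asc(F)$ be the number of edges $u\to v$ with $F(u)<F(v)$, and let $\xvec^F=\prod_v x_{F(v)}$. The \emph{weight} of $F$ is $q^{\asc(F)}\xvec^F$.

\begin{definition}
For a digraph $\Gamma$, set
\[
 \chrom_\Gamma(\xvec;q)=\sum_{F\text{ proper}}q^{\asc(F)}\xvec^F
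 \qquad\text{and}\qquad
 \LLT_\Gamma(\xvec;q)=\sum_{\text{all }F}q^{\asc(F)}\xvec^F .
\]
\end{definition}

An \emph{orientation} $\theta$ keeps or reverses each edge of $\Gamma$. The kept edges are \emph{ascending}, and $\asc(\theta)$ is their number. A \emph{sink} is a vertex with no outgoing edge in $\theta$, and a \emph{half-sink} is a vertex with no outgoing ascending edge. Let $AO(\Gamma)$ be the set of orientations with no directed cycle, and $O_\ast(\Gamma)$ the set of those with no directed cycle of ascending edges.

\begin{definition}
Vertices $d_1<\dotsb<d_\ell$ divide $[n]$ into the \emph{sectors}
\[
 \{d_i,d_i+1,\dotsc,d_{i+1}-1\},\qquad 1\leq i\leq \ell,
\]
where $d_{\ell+1}=d_1+n$ and vertices are read modulo $n$. The partition formed by the sector sizes is denoted $\mu(\theta)$ when the $d_i$ are the sinks of $\theta$, and $\nu(\theta)$ when they are its half-sinks. In a disjoint union, sectors are formed in each component separately.
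\end{definition}

\section{Hooks and codes}

\subsection{Colorings of the path}

We view a proper coloring of $P_n$ as a \emph{proper word}, that is, a word of length $n$ in which adjacent letters differ.

\begin{definition}
The \emph{hooks} on a nonempty set $S=\{s_1<\dotsb<s_k\}$ are the $k$ words
\[
 \eta_r=\underbrace{s_k\,s_{k-1}\dotsm s_{r+1}}_{\text{decreasing}}\;
        \underbrace{s_1\,s_2\dotsm s_r}_{\text{increasing}},
 \qquad 1\leq r\leq k .
\]
A letter $c$ \emph{stops} a hook $\eta$ if the word $\eta c$ is proper but is not a hook.
\end{definition}

For instance, the hooks on $[4]$ are $4321$, $4312$, $4123$ and $1234$. Note that $\eta_r$ has $r-1$ ascents, and that every nonempty prefix of a hook is a hook.

\begin{lemma}\label{lem:stop}
Let $S$ be a set of $k\geq 1$ letters, and let $c$ be any letter, in $S$ or not. Then $\eta\mapsto\asc(\eta c)$ is a bijection from the hooks on $S$ stopped by $c$ to $\{1,\dotsc,k-1\}$.
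\end{lemma}

\begin{proof}
The word $\eta_rc$ is improper exactly when $c=s_r$. Setting $s_{k+1}=\infty$, it is a hook exactly when $s_r<c<s_{r+1}$, or when $r=1$ and $c<s_1$. Hence $c$ stops $\eta_r$ in precisely two cases:
\begin{itemize}
\item $r<k$ and $c\geq s_{r+1}$, and then $\asc(\eta_rc)=r$;
\item $r>1$ and $c<s_r$, and then $\asc(\eta_rc)=r-1$.
\end{itemize}
All these values lie in $\{1,\dotsc,k-1\}$. Each $a$ in this range occurs exactly once: for $\eta_a$ if $c\geq s_{a+1}$, and for $\eta_{a+1}$ if $c<s_{a+1}$.
\end{proof}

A \emph{code} of size $n\geq1$ is a sequence $(S_1,a_1),\dotsc,(S_\ell,a_\ell)$, where the $S_i$ are sets of letters with $\sum_i|S_i|=n$, and the $a_i$ are integers with
\begin{equation}\label{eq:code}
 1\leq a_i<|S_i|\quad\text{for } i<\ell,\qquad\qquad 0\leq a_\ell<|S_\ell| .
\end{equation}
Its \emph{weight} is $\prod_i q^{a_i}\xvec^{S_i}$. The sets may overlap in any way.

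\begin{proposition}\label{prop:path}
There is a weight-preserving bijection from proper words of length $n$ to codes of size $n$.
\end{proposition}

\begin{proof}
Factor a proper word as $w=w^1\dotsm w^\ell$ by repeatedly removing the longest prefix that is a hook. Let $c_i$ be the first letter of $w^i$. Since prefixes of hooks are hooks, this is the only factorization of $w$ into hooks in which $c_{i+1}$ stops $w^i$ for all $i<\ell$. Conversely, every product of hooks with this property is a proper word.

Let $S_i$ be the set of letters of $w^i$, and put
\[
 a_i=\asc(w^ic_{i+1})\quad\text{for } i<\ell,\qquad\qquad a_\ell=\asc(w^\ell).
\]
By Lemma~\ref{lem:stop} this is a code. It has the weight of $w$, since each ascent of $w$ is counted once.

Given any code, the factors are recovered from right to left. Exactly one hook $w^\ell$ on $S_\ell$ has $a_\ell$ ascents. Once $w^{i+1}$ is known, Lemma~\ref{lem:stop} with $c=c_{i+1}$ gives exactly one choice of $w^i$. Thus every code comes from exactly one proper word.
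\end{proof}

\begin{example}\label{ex:path}
The word $52361423$ has four ascents and factors as $523\cdot614\cdot23$. Its code is $(\{2,3,5\},2)$, $(\{1,4,6\},1)$, $(\{2,3\},1)$.
\end{example}

\subsection{Colorings of the cycle}

A \emph{circular code} of size $n$ is a division of $[n]$ into sectors, specified by their first vertices, together with a pair $(S,a)$ for each sector. Here $S$ is a set of letters of the same size as the sector, and $1\leq a<|S|$. The weight is again the product of the terms $q^a\xvec^S$.

\begin{proposition}\label{prop:cycle}
There is a weight-preserving bijection from proper colorings of $C_n$ to circular codes of size $n$.
\end{proposition}

\begin{proof}
On either side, let $m$ be the largest letter that occurs. Given a coloring, cut the cycle after each vertex colored $m$. Given a circular code, cut it after each sector whose set contains $m$. In both cases, every piece has at least two vertices.

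Now fix $m$ and the cuts. On both sides the pieces are filled independently of each other, and a piece with $p+1$ vertices is filled as follows.
\begin{itemize}
\item In a coloring it reads $wm$, where $w$ is any proper word of length $p$ in the letters less than $m$. The edge entering the vertex colored $m$ is an ascent, and the cut edge leaving it is not.
\item In a circular code it reads
\[
 (S_1,a_1),\ \dotsc,\ (S_{\ell-1},a_{\ell-1}),\ (S_\ell\cup\{m\},\,a_\ell+1),
\]
where, by \eqref{eq:code}, the pairs $(S_i,a_i)$ form any code of size $p$ in the letters less than $m$.
\end{itemize}
The piece contributes $qx_m$ times the weight of the word or of the code, respectively. Applying Proposition~\ref{prop:path} to each piece gives the bijection.
\end{proof}

\begin{example}\label{ex:cycle}
The coloring $352131542$ of $C_9$ has $m=5$. Its pieces are $2131\,5$ on the vertices $3,\dotsc,7$, and $423\,5$ on the vertices $8,9,1,2$. The word $2131$ factors as $21\cdot31$, and $423$ is a hook. So the sectors start at $3$, $5$ and $8$, and they carry $(\{1,2\},1)$, $(\{1,3,5\},1)$ and $(\{2,3,4,5\},2)$.
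\end{example}

\section{Expansions in the elementary basis}

\subsection{Sectors between sinks: Chromatic case}

\begin{theorem}[{\cite{AP18}, see also \cite{Ell17}}]\label{thm:chromatic}
If every component of $\Gamma$ is of the form $P_n$, $C_n$, $K_n$ or $B_n$, then
\begin{equation}\label{eq:chromatic}
 \chrom_\Gamma(\xvec;q)=\sum_{\theta\in AO(\Gamma)}q^{\asc(\theta)}\elem_{\mu(\theta)}(\xvec).
\end{equation}
\end{theorem}

\begin{example}
The proof assigns the orientations
\begin{gather*}
 1\to\mathbf{2}\leftarrow3\to4\to\mathbf{5}\leftarrow6\leftarrow7\to\mathbf{8},\\
 \mathbf{3}\leftarrow4\to\mathbf{5}\leftarrow6\leftarrow7\to\mathbf{8}\leftarrow9\leftarrow1\to2\to\mathbf{3}
\end{gather*}
to the colorings in Examples~\ref{ex:path} and~\ref{ex:cycle}, where sinks are shown in bold. These colorings account for one monomial of $q^4\elem_{332}$ and one of $q^4\elem_{432}$, respectively.
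\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
Both sides are multiplicative, so assume that $\Gamma$ is connected. Expanding $\elem_{\mu(\theta)}$ into monomials amounts to choosing a set of $k$ letters for each sector of size $k$.

On a path or a cycle, consider the $k$ edges from one sink $d$ to the next sink $d+k$. The first is reversed and the last is ascending. No ascending edge among them is followed by a reversed one, as this would create another sink. So these edges are oriented as
\begin{equation}\label{eq:sector}
 d\ \underbrace{\leftarrow\dotsb\leftarrow}_{k-a}\ \bullet\
 \underbrace{\to\dotsb\to}_{a}\ d+k ,
\end{equation}
where $a$ is any integer with $1\leq a<k$.

\smallskip\noindent\textbf{The cycle.}
An orientation of $C_n$ is acyclic if and only if it has a sink. By \eqref{eq:sector}, the right-hand side of \eqref{eq:chromatic} is the total weight of the circular codes of size $n$. Now apply Proposition~\ref{prop:cycle}.

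\smallskip\noindent\textbf{The path.}
Let $d_1<\dotsb<d_\ell$ be the sinks, and $k_1,\dotsc,k_\ell$ the sector sizes. For $i<\ell$, \eqref{eq:sector} supplies an integer $a_i$ with $1\leq a_i<k_i$. As there are no other sinks, the edges before $d_1$ are ascending and those after $d_\ell$ are reversed. Put $a_\ell=d_1-1$, so that $\asc(\theta)=a_1+\dotsb+a_\ell$.

The $k_i$ and the $a_i$ determine $\theta$. Since $d_\ell=d_1+n-k_\ell$, the conditions $d_1\geq1$ and $d_\ell\leq n$ say exactly that $0\leq a_\ell<k_\ell$. Hence the right-hand side of \eqref{eq:chromatic} is the total weight of the codes of size $n$. Now apply Proposition~\ref{prop:path}.

\smallskip\noindent\textbf{The complete graphs.}
An acyclic orientation of $K_n$ or $B_n$ is a total order on the vertices, and so has one sink. A proper coloring is such an order together with a set of $n$ colors, assigned increasingly. Its ascents are the ascending edges of the orientation.
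\end{proof}

\begin{corollary}[{\cite{SW10,Ell17,AP18}}]
Put $M=q\sum_{k\geq2}[k-1]_q\elem_kz^k$. Then
\[
 1+\sum_{n\geq1}\chrom_{P_n}z^n=\frac{\sum_{k\geq0}\elem_kz^k}{1-M}
 \qquad\text{and}\qquad
 \sum_{n\geq2}\chrom_{C_n}z^n=\frac{q\sum_{k\geq2}k[k-1]_q\elem_kz^k}{1-M}.
\]
\end{corollary}

\begin{proof}
The series $M$ enumerates the pairs $(S,a)$ with $1\leq a<|S|$. Codes are therefore enumerated by $(1-M)^{-1}\sum_{k\geq1}[k]_q\elem_kz^k$. Adding $1$ and using $[k]_q-q[k-1]_q=1$ gives the first formula. For the second, list the sectors of a circular code starting with the one that contains vertex $1$. The factor $k$ records the position of that vertex in its sector.
\end{proof}

\subsection{Sectors between half-sinks: LLT case}

\begin{theorem}[{\cite{AP18}}]\label{thm:llt}
If $\Gamma$ is $P_n$, $C_n$ or $K_n$, then
\begin{equation}\label{eq:llt}
 \LLT_\Gamma(\xvec;q+1)=\sum_{\theta\in O_\ast(\Gamma)}q^{\asc(\theta)}\elem_{\nu(\theta)}(\xvec).
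\end{equation}
\end{theorem}

\begin{proof}
\textbf{The path and the cycle.}
Write $(q+1)^{\asc(F)}$ as the sum of $q^{|A|}$ over all sets $A$ of ascents of $F$. Such a set contains no directed cycle, so it is the set of ascending edges of a unique $\theta\in O_\ast(\Gamma)$. For any $\theta\in O_\ast(\Gamma)$, the ascending edges split the vertices into directed paths, one ending at each half-sink. The numbers of vertices on these paths are the parts of $\nu(\theta)$. Hence the sum of $\xvec^F$ over the colorings that increase along these paths is $\elem_{\nu(\theta)}$.

\smallskip\noindent\textbf{The complete graph.}
Put $t=q+1$ and $\fac{j}=(t-1)(t^2-1)\dotsm(t^j-1)$, with $\fac{0}=1$. For a monomial $\xvec^\alpha$ of degree $n$, put $\fac{\alpha}=\prod_i\fac{\alpha_i}$. We show by induction on $n$ that $\xvec^\alpha$ has coefficient $\fac{n}/\fac{\alpha}$ on both sides of \eqref{eq:llt}. For $n=0$, both sides are taken to be $1$.

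For the left-hand side this is MacMahon's formula \cite{Mac16}, whose proof we recall. If vertex $1$ has color $i$, it lies on $\alpha_{i+1}+\alpha_{i+2}+\dotsb$ ascents. By induction, the coefficient is the telescoping sum
\[
 \frac{\fac{n-1}}{\fac{\alpha}}\sum_i(t^{\alpha_i}-1)\,t^{\alpha_{i+1}+\alpha_{i+2}+\dotsb}
 =\frac{\fac{n-1}}{\fac{\alpha}}(t^n-1)=\frac{\fac{n}}{\fac{\alpha}} .
\]

Let $R_n$ denote the right-hand side. Every orientation of $K_n$ lies in $O_\ast(K_n)$ and has $n$ as a half-sink. Suppose that the first half-sink is $k$. Each vertex $v<k$ keeps a nonempty subset of its $n-v$ outgoing edges, which gives a factor $t^{n-v}-1$, and vertex $k$ keeps none. The vertices after $k$ carry an arbitrary orientation $\theta'$ of $K_{n-k}$, and $\nu(\theta)$ is $\nu(\theta')$ with a part $k$ added. Thus
\[
 R_n=\sum_{k=1}^n\frac{\fac{n-1}}{\fac{n-k}}\,\elem_k\,R_{n-k}.
\]
Expand $\elem_k$ into its monomials $\xvec^S$, and let $I=\{i:\alpha_i>0\}$. By induction, the coefficient of $\xvec^\alpha$ in $R_n$ is
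\[
 \frac{\fac{n-1}}{\fac{\alpha}}\sum_{\emptyset\neq S\subseteq I}\ \prod_{i\in S}(t^{\alpha_i}-1)
 =\frac{\fac{n-1}}{\fac{\alpha}}\Bigl(\prod_{i\in I}t^{\alpha_i}-1\Bigr)
 =\frac{\fac{n}}{\fac{\alpha}} . \qedhere
\]
\end{proof}

\end{document}
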